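\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\gL}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\wg}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\bd}{\bar\delta}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ff}{{\mathfrak f}}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title{Goncharov's Criterion for Variations of Multiple Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Goncharov's depth conjecture predicts that a combination of multiple
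polylogarithms reduces to classical polylogarithms exactly when its
truncated cobracket vanishes. We determine how often this criterion holds
for the weight $n$ integrals $\int\log\cdots\log\,d\log$ on the line
punctured at $1,2,\dots,N$. There is a threshold at weight $\log N$. If
$n/\log N\to0$, the functions satisfying the criterion form a subspace of
relative dimension tending to 1. If $n/\log N\to\infty$, the relative
dimension tends to 0. In particular, in each fixed weight the criterion
holds on almost the whole space. We deduce that the depth conjecture for the
single field $\Q(t)$ forces the classical polylogarithm to have non-trivial
functional equations in every weight. We do not decide the conjecture
itself.

\section{Introduction}

Zhao \cite{Z} wrote down the variations of mixed Hodge--Tate structures
attached to the multiple logarithms $Li_{1,\dots,1}$ and used them to
construct single-valued multiple polylogarithms. He expressed those of
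weights 2 and 3 through the classical polylogarithms, and noted that this
is no longer possible in weight 4. This leads to a central question of the
subject: which combinations of multiple polylogarithms are classical?

Modulo products, the multiple polylogarithms over a field $F$ form a graded
Lie coalgebra $\caL(F)=\bigoplus_{n\ge1}\caL_n(F)$, recalled in \S2.
Deleting from its cobracket $\delta$ all terms with a factor of weight 1
gives the {\em truncated cobracket} $\bd$. It kills the classical
polylogarithms. The depth one case of Goncharov's depth conjecture
(\cite[Conj.~7.6]{G}, \cite[Conj.~44]{CMRR}) is the converse.

\begin{conj}[Goncharov]\label{depth}
Let $n\ge2$. If $\xi\in\caL_n(F)$ and $\bd\xi=0$, then $\xi$ is a
$\Q$-linear combination of elements $Li_n(f)$ with $f\in F$.
\end{conj}

For weight 4 see Gangl \cite{Ga2} and Goncharov--Rudenko \cite{GR}. For
results in higher depth see \cite{CGRR,Ch,MR}. For function fields of
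characteristic zero the conjecture is open from weight 5 on. The usual test
cases are made by inserting a functional equation of low weight into a
function of depth two, and they suggest that $\bd\xi=0$ is a very special
property. We show that on suitable curves it is typical.

Let $S$ be a set of $N$ points in a number field $k$. For a subset
$A\subset S$ with $n$ elements and for $b\in A$ consider
\begin{equation}\label{int}
\int^t\prod_{a\in A\setminus\{b\}}\log\frac{t-a}{u-a}\ \frac{du}{u-b}.
\end{equation}
This is a sum of $(n-1)!$ multiple logarithms, and hence a period of a
variation of Hodge--Tate structures on $\C\setminus S$. In \S3 we attach to
it an element $\gL(b;A)\in\caL_n(k(t))$. For $2\le n\le N$ these elements
span a space $W_n(S)$ of dimension $(n-1)\binom Nn$. Put
$$P_n(S)=\{\xi\in W_n(S):\ \bd\xi=0\},\qquad
\pi_n(S)=\frac{\dim P_n(S)}{\dim W_n(S)}.$$

\begin{thm}\label{main}
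Let $S=\{1,\dots,N\}$, let $N\to\infty$, and let $n=n(N)$ satisfy
$2\le n\le N$.
\begin{itemize}
\item[(a)] If $n$ is fixed, then $\pi_n(S)=1-O_n(\log^{-2}N)$.
\item[(b)] If $n/\log N\to x<1$, then $\liminf\pi_n(S)\ge(1-x)e^x$.
\item[(c)] If $n/\log N\to\infty$, then $\pi_n(S)\to0$.
\end{itemize}
For the set $\mu_N$ of $N$-th roots of unity and fixed $n$, we have
$\pi_n(\mu_N)\to1$ as $\varphi(N)/N\to0$.
\end{thm}

The reason is arithmetic. Every term of $\bd\gL(b;A)$ contains a constant
whose arguments lie in $S$. The differences of $1,\dots,N$ involve only
about $N/\log N$ primes, so these constants span very small spaces.

We give two applications. First, the functions found here need not contain
any argument of a classical polylogarithm in their alphabet
(Corollary~\ref{letters}). Second, there are too many of them for
Conjecture~\ref{depth} to hold unless $Li_{n-1}$ satisfies new identities.

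\begin{thm}\label{fe}
Let $n\ge3$ and let $F$ be a field containing $\Q(t)$. If
Conjecture~\ref{depth} holds for $F$ in weight $n$, then $Li_{n-1}$ has a
functional equation over $F$ which does not follow from the inversion and
distribution relations.
\end{thm}

Kummer found such equations up to weight 5, and Gangl \cite{Ga1} found them
in weights 6 and 7. Their existence in all weights is an old open problem.
That depth reductions can produce functional equations is known from
Gangl's work in weight 4 \cite{Ga2}.

These results fall short of deciding Conjecture~\ref{depth} for $\Q(t)$.
We neither express the elements of $P_n(S)$ by classical polylogarithms nor
prove that this is impossible. The obstacle is explained in \S5.3.

The coaction on the integrals \eqref{int}, which are Taylor coefficients of
Lauricella functions, was studied by Brown and Dupont \cite{BD}.
Proposition~\ref{cob} is a Lie coalgebra form of such a formula, and we
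prove it directly. Comparing a geometric dimension with a smaller
arithmetic one is the idea of Kim's method \cite{K}, applied to metabelian
fundamental groups by Coates and Kim \cite{CK}. The use of the scarcity of
primes in a counting argument is familiar from Erd\H os, Stewart and
Tijdeman \cite{EST}.

\section{Correlators}

All fields have characteristic zero. We write $\caL(F)$ for the Lie
coalgebra of formal multiple polylogarithms of \cite{CMRR}. The $\Q$-vector
space $\caL_n(F)$ is spanned by the correlators $\Cor(x_0,\dots,x_n)$ with
$x_i\in F$. We use the following facts from \cite[\S2]{CMRR}.

\begin{itemize}
\item[(C1)] Correlators are invariant under cyclic permutations. We have
$\caL_1(F)=F^\times\ot\Q$, with $\Cor(x,y)=x-y$ for $x\ne y$.
\item[(C2)] The shuffle relations hold in $x_1,\dots,x_n$. In particular,
for $n\ge2$ the sum of $\Cor(x_0,x_1,\dots,x_n)$ over all orderings of
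$x_1,\dots,x_n$ is zero.
\item[(C3)] With indices taken modulo $n+1$,
$$\delta\Cor(x_0,\dots,x_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}
\Cor(x_j,\dots,x_{j+i})\wg\Cor(x_j,x_{j+i+1},\dots,x_{j+n}).$$
\item[(C4)] The map $\caL(k)\to\caL(k(t))$ is injective.
\end{itemize}
By (C1) and (C2), the correlator $\Cor(x,y,w)$ is alternating in its three
arguments.

The one deep input concerns the constants.

\begin{thm}[Borel; Kupers--Rudenko--Sierra]\label{borel}
Let $k$ be a number field of signature $(r_1,r_2)$ and let $j\ge2$. The
kernel of $\delta$ on $\caL_j(k)$ has dimension $\kappa_j$, where
$\kappa_j=r_1+r_2$ for odd $j$ and $\kappa_j=r_2$ for even $j$.
\end{thm}

This is \cite[Thm.~A and Cor.~C]{KRS2}, stated there for the Goncharov Lie
coalgebra of \cite{KRS1}. That coalgebra is generated by correlators, and
its defining relations hold in $\caL(k)$. Its motivic realization is an
isomorphism and factors through the resulting surjection onto $\caL(k)$.
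So the two coalgebras agree for number fields.

The classical polylogarithm is $Li_n(f)=-\Cor(1,0,\dots,0,f)$. It satisfies
\begin{equation}\label{dli}
\delta Li_2(f)=f\wg(1-f),\qquad \delta Li_n(f)=Li_{n-1}(f)\wg f\quad(n\ge3).
\end{equation}

We need a version of the symbol. Let $F_0$ be the algebraic closure of $\Q$
in $F$, and put $V=(F^\times/F_0^\times)\ot\Q$. Define
$$\om_n:\caL_n(F)\longrightarrow V^{\ot(n-2)}\ot{\textstyle\bigwedge^2}V$$
as follows. The map $\om_2$ is $\delta$ followed by the projection. If
$n\ge3$ and the component of $\delta\xi$ in $\caL_{n-1}\wg\caL_1$ is
$\sum\xi_i\wg f_i$, put $\om_n(\xi)=\sum f_i\ot\om_{n-1}(\xi_i)$. Then
$\om_n$ kills the image of $\caL_n(F_0)$, and
\begin{equation}\label{omli}
\om_n\big(Li_n(f)\big)=f^{\ot(n-2)}\ot\big(f\wg(1-f)\big).
\end{equation}
Note that $V$ embeds in the corresponding space for any extension of $F$.

\section{Symmetrized multiple logarithms}

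Fix a set $S\subset k$ with $N$ elements. For $b\in A\subset S$ with
$|A|=n$ define
$$\gL(b;A)=\sum\Cor(b,a_1,\dots,a_{n-1},t)\in\caL_n(k(t)),$$
where the sum is over all orderings $a_1,\dots,a_{n-1}$ of
$A\setminus\{b\}$. Let $W_n=W_n(S)$ be the span of these elements. Thus
$W_1$ has the basis $x_a=t-a$, $a\in S$. For distinct $b,c\in J\subset S$
define the constant
$$G(b,c;J)=\sum\Cor(b,a_1,\dots,a_{|J|-2},c)\in\caL_{|J|-1}(k),$$
where the sum is over all orderings of $J\setminus\{b,c\}$.

\subsection{The cobracket}

\begin{prop}\label{cob}
For $|A|\ge2$ we have
\begin{multline*}
\delta\gL(b;A)=\sum_{a\in A\setminus\{b\}}\gL(b;A\setminus\{a\})\wg x_a\\
+\sum_{b\in J\subset A}\ \sum_{c\in J\setminus\{b\}}G(b,c;J)\wg
\Big(\gL\big(b;(A\setminus J)\cup\{b\}\big)
-\gL\big(c;(A\setminus J)\cup\{c\}\big)\Big).
\end{multline*}
\end{prop}

\begin{proof}
Write $[w_1\cdots w_n]=\Cor(w_1,\dots,w_n,t)$. In (C3) separate the terms
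with $x_j=t$ from the others. In each of the others exactly one factor is
free of $t$. This gives
\begin{multline*}
\delta[w_1\cdots w_n]=\sum_{i=1}^{n-1}[w_1\cdots w_i]\wg[w_{i+1}\cdots w_n]\\
+\sum_{1\le i<j\le n}\Cor(w_i,\dots,w_j)\wg
\big([w_1\cdots w_iw_{j+1}\cdots w_n]-[w_1\cdots w_{i-1}w_j\cdots w_n]\big).
\end{multline*}
Put $w_1=b$ and sum over the orderings of $w_2,\dots,w_n$. By (C2) only
$i=n-1$ survives in the first sum, and this gives the first line of the
formula.

Now take a term of the second sum with $i\ge2$. If $j=i+1$, it changes sign
when $w_i$ and $w_{i+1}$ are exchanged, so it cancels. If $j\ge i+2$, its
first half vanishes by (C2) on summing over the orderings of
$w_{i+1},\dots,w_j$. Its second half vanishes on summing over the orderings
of $w_i,\dots,w_{j-1}$. The remaining terms have $i=1$. They give the second
line, with $J=\{w_1,\dots,w_j\}$ and $c=w_j$.
\end{proof}

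\subsection{Linear relations}

\begin{lem}\label{basis}
Let $n\ge2$ and $\xi=\sum_{|A|=n}\sum_{b\in A}c_{b,A}\gL(b;A)$. The
following are equivalent:
\begin{itemize}
\item[(i)] $\xi=0$;
\item[(ii)] $\om_n(\xi)=0$;
\item[(iii)] for each $A$, the number $c_{b,A}$ is independent of $b$.
\end{itemize}
Hence $\dim W_n=(n-1)\binom Nn$ and $W_n\cap\caL_n(k)=0$.
\end{lem}

\begin{proof}
By (C2), (iii) implies (i), and clearly (i) implies (ii). Every term in the
second line of Proposition~\ref{cob} has a constant factor, so it does not
contribute to $\om_n$. By induction,
$$\om_n\big(\gL(b;A)\big)
=\sum x_{a_{n-1}}\ot\dots\ot x_{a_2}\ot(x_b\wg x_{a_1}),$$
summed over the orderings of $A\setminus\{b\}$. If
$A=\{b,a_1,\dots,a_{n-1}\}$, the coefficient of
$x_{a_{n-1}}\ot\dots\ot x_{a_2}\ot(x_b\wg x_{a_1})$ in $\om_n(\xi)$ is
therefore $c_{b,A}-c_{a_1,A}$. So (ii) implies (iii).
\end{proof}

\section{The threshold}

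\subsection{A lower bound}

Let $\rho$ be the rank of the subgroup of $k^\times$ generated by the
differences of distinct points of $S$. Put
$\kappa(z)=\sum_{j\ge2}\kappa_jz^j$ and define
$g(z)=\sum_{j\ge2}g_jz^j$ by
\begin{equation}\label{gdef}
1-g(z)=\frac{1-\rho z-\kappa(z)}{(1-z)^\rho}.
\end{equation}

\begin{thm}\label{lower}
For $2\le n\le N$ we have
\begin{equation}\label{count}
\dim P_n(S)\ge\dim W_n-\sum_{j=2}^{n-2}g_j\dim W_{n-j}.
\end{equation}
If $z=n/(N-n+1)$ is less than $1$, then
$$\pi_n(S)\ge\frac{1-\rho z-\kappa(z)}{(1-z)^\rho}.$$
\end{thm}

\begin{proof}
Let $C\subset\caL(k)$ be the span of all correlators with arguments in $S$.
It is a graded Lie subcoalgebra with finite-dimensional pieces, and
$\dim C_1=\rho$. Put $W=\bigoplus_{m\ge1}W_m$. By (C4),
Proposition~\ref{cob} and Lemma~\ref{basis}, the direct sum $E=C\oplus W$ is
a Lie subcoalgebra of $\caL(k(t))$, and $\delta W\subset W\wg E$.

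The graded dual of $E$ is a Lie algebra. In it the annihilator $\fn$ of $C$
is an ideal, dual to $W$. The annihilator $\fg$ of $W$ is a subalgebra,
isomorphic to the graded dual of $C$. For $\xi\in W_n$,
Proposition~\ref{cob} gives $\bd\xi\in C_{\ge2}\wg W_{\ge2}$. Hence
$\bd\xi=0$ if and only if $\xi$ annihilates $[\fg_{\ge2},\fn_{\ge2}]$. In
other words,
\begin{equation}\label{codim}
\dim W_n-\dim P_n(S)=\dim\,[\fg_{\ge2},\fn_{\ge2}]_n.
\end{equation}

The weight $j$ part of $\fg/[\fg,\fg]$ is dual to the kernel of $\delta$ on
$C_j$. By Theorem~\ref{borel}, $\fg$ is therefore a quotient of the free Lie
algebra $\ff$ with $\rho$ generators of weight 1 and $\kappa_j$ generators of
weight $j$ for each $j\ge2$. The subalgebra $\ff_{\ge2}$ is free by the
Shirshov--Witt theorem. Let $h(z)$ be the generating series of its free
generators. The Poincar\'e--Birkhoff--Witt theorem gives
$$\frac1{1-\rho z-\kappa(z)}=\frac1{(1-z)^\rho}\cdot\frac1{1-h(z)},$$
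so $h=g$. Thus $g_j\ge0$, and $\fg_{\ge2}$ has a set of generators
$\sigma_\alpha$ of which at most $g_j$ have weight $j$.

Since $\fn_{\ge2}$ is an ideal, the Jacobi identity gives
$[\fg_{\ge2},\fn_{\ge2}]=\sum_\alpha[\sigma_\alpha,\fn_{\ge2}]$. Together
with \eqref{codim} this proves \eqref{count}. Finally,
$$\frac{\dim W_{n-j}}{\dim W_n}\le\prod_{i=0}^{j-1}\frac{n-i}{N-n+i+1}\le z^j,$$
and the series $g$ converges for $|z|<1$. Hence $\pi_n(S)\ge1-g(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except part (c)]
For $S=\{1,\dots,N\}$ we have $\kappa(z)=z^3/(1-z^2)$, and $\rho$ is the
number of primes below $N$. In case (b) the prime number theorem gives
$\rho z\to x$, while $\kappa(z)\to0$. Since $(1-z)^{-\rho}\ge e^{\rho z}$,
part (b) follows. Part (a) follows in the same way from the inequality
$(1-y)e^y\ge1-y^2$ for $0\le y\le1$.

For $S=\mu_N$ take $k=\Q(\mu_N)$. The differences are units away from the
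primes dividing $N$, and they are all of the form $\zeta(1-\zeta')$. Such an
element is a unit unless $\zeta'$ has order a power of a prime $p$, in which
case a power of it is $p$ times a unit. So $\rho\le\varphi(N)/2+\log_2N$.
Also $\kappa_j=\varphi(N)/2$. For fixed $n$, both $\rho z$ and $\kappa(z)$
tend to 0 with $\varphi(N)/N$.
\end{proof}

\begin{eg}\label{ex}
Take $n=5$ and $S=\{1,\dots,29\}$. Then $\rho=9$, $g_2=36$ and $g_3=241$.
By \eqref{count},
$$\dim P_5(S)\ge475020-36\cdot7308-241\cdot406=114086.$$
\end{eg}

\subsection{An upper bound}

In this subsection $S=\{1,\dots,N\}$ and $n\ge4$. Let
$\xi=\sum c_{b,A}\gL(b;A)$ lie in $P_n(S)$. For $R\subset S$ with
$|R|=n-2$ and for $a\in R$ put
$$\gamma_R(a)=\sum_{\substack{b<b'\\ b,b'\in S\setminus R}}
\big(c_{b,R\cup\{b,b'\}}-c_{b',R\cup\{b,b'\}}\big)\Cor(b,b',a)\in\caL_2(\Q).$$

\begin{lem}\label{gam}
The element $\gamma_R(a)$ is independent of $a\in R$.
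\end{lem}

\begin{proof}
Consider the terms with $|J|=3$ in Proposition~\ref{cob}. By (C2) we have
$\sum_cG(b,c;J)=0$. So the component of $\delta\xi$ in $C_2\wg W_{n-2}$ is
$$-\sum_R\sum_{a\in R}\gamma_R(a)\wg\gL(a;R).$$
It vanishes because $\bd\xi=0$. Now apply Lemma~\ref{basis}.
\end{proof}

Write $s(A)$ for the sum of the elements of $A$.

\begin{lem}\label{tri}
Let $p>q>N/2$ be primes. Suppose that $A$ has $n$ elements and contains $b$,
$b+q$, $b+p$ and a point $a'$ with $N-q<a'\le q$. Then $c_{b,A}-c_{b+p,A}$
is a linear combination of differences $c_{y,A'}-c_{y',A'}$ with
$s(A')<s(A)$.
\end{lem}

\begin{proof}
Let $\lambda=(v_p\wg v_q)\circ\delta:\caL_2(\Q)\to\Q$, where $v_p$ and $v_q$
are the valuations. A non-zero difference of points of $S$ is divisible by
$p$ only if it equals $\pm p$, and similarly for $q$. By (C3), the value of
$\lambda$ on the correlator of three distinct points of $S$ is $\pm1$ if the
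points form a triple
\begin{equation}\label{triples}
\{u,\ u+q,\ u+p\}\quad\text{or}\quad\{u,\ u+p-q,\ u+p\},
\end{equation}
and it is 0 otherwise.

No point of $S$ is at distance $p$ or $q$ from $a'$. So $a'$ lies in no such
triple, and in particular it differs from $b$ and $b+p$. Put
$R=A\setminus\{b,b+p\}$ and $a=b+q$. By Lemma~\ref{gam},
$$\lambda(\gamma_R(a))=\lambda(\gamma_R(a'))=0.$$
The triple $\{b,a,b+p\}$ contributes $\pm(c_{b,A}-c_{b+p,A})$ to the left
side. Since $a+q>N$, every other triple \eqref{triples} in $S$ that contains
$a$ has $a$ as its largest element. Its other two elements $y<y'$ then
satisfy $y=a-p<b$ and $y'<b+p$. So if it contributes, it does so through a
set $A'=R\cup\{y,y'\}$ with $s(A')<s(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Fix a small $\eta>0$. Let $\mathcal M$ be the set of integers in
$\big((\frac12-\eta)N,(\frac12+\eta)N\big]$. Let $\mathcal Q$ and
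$\mathcal P$ be the sets of primes in the intervals
$$\big((\tfrac12+\eta)N,(\tfrac12+2\eta)N\big]\quad\text{and}\quad
\big((\tfrac12+2\eta)N,(\tfrac12+3\eta)N\big],$$
respectively. Each has $(\eta+o(1))N/\log N$ elements.

For each $A\subset S$ with $|A|=n$ define a graph $\Gamma_A$ on $A$. Two
points $b$ and $b+p$ of $A$ are joined if $p\in\mathcal P$ and $A$ meets
both $b+\mathcal Q$ and $\mathcal M$.

By Lemma~\ref{basis}, $W_n$ is the direct sum over $A$ of the spaces of
functions on $A$ modulo constants. Suppose that the components of
$\xi\in P_n(S)$ vanish for all $A'$ with $s(A')<s$. By Lemma~\ref{tri}, its
component at any $A$ with $s(A)=s$ is constant on each connected component
of $\Gamma_A$. Filtering $P_n(S)$ by $s$, we get
\begin{equation}\label{comp}
\dim P_n(S)\le\sum_A\#\{\text{components of }\Gamma_A\}
\le\sum_A\sum_{v\in A}\frac1{1+\deg_{\Gamma_A}v}.
\end{equation}

Choose $v\in S$ uniformly at random, and then choose $A\ni v$ uniformly.
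For large $N$, with probability at least $1-7\eta$ we have
$|v-N/2|>3\eta N+1$. Fix such a $v$. One of the sets $v+\mathcal P$ and
$v-\mathcal P$ lies in $S$; call it $Y$. The variable $|A\cap Y|$ is
hypergeometric with mean
$$m=\frac{(n-1)|\mathcal P|}{N-1}\longrightarrow\infty$$
and variance at most $m$. So $|A\cap Y|\ge m/2$ with probability $1-o(1)$.

Let $w\in Y$ and $b=\min(v,w)$. The sets $b+\mathcal Q$ and $\mathcal M$ lie
in $S\setminus\{v,w\}$. Given that $w\in A$, the probability that $v$ and
$w$ are not joined is therefore at most
$$e^{-(n-2)|\mathcal Q|/N}+e^{-(n-2)|\mathcal M|/N}=o(1).$$
Thus the expected number of points of $A\cap Y$ not joined to $v$ is $o(m)$.
By Markov's inequality, $\deg_{\Gamma_A}v\ge m/4$ with probability $1-o(1)$,
uniformly in $v$.

The right side of \eqref{comp} is therefore at most
$(7\eta+o(1))\,n\binom Nn$. Since $\eta$ is arbitrary, $\pi_n(S)\to0$.
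\end{proof}

\section{Classical polylogarithms}

From now on $k=\Q$ and $S=\{1,\dots,N\}$. By Theorem~\ref{main}(a), for
fixed $n$ we have
\begin{equation}\label{asym}
\dim P_n(S)\sim\frac{n-1}{n!}N^n.
\end{equation}

\subsection{Alphabets}

Let $V_S$ be the span of the $x_a$, $a\in S$. The {\em alphabet} of
$\xi\in W_n$ is the smallest subspace $V'\subset V_S$ such that
$\om_n(\xi)\in V'^{\ot(n-2)}\ot\bigwedge^2V'$. The first place to look for a
classical expression of $\xi$ is among the $Li_n(f)$ such that the classes
of $f$ and $1-f$ lie in the alphabet. There may be no such $f$.

\begin{cor}\label{letters}
Fix $n\ge2$. For all large $N$ there is a non-zero $\xi\in P_n(S)$ whose
alphabet does not contain the classes of both $f$ and $1-f$ for any
non-constant $f\in\Q(t)$.
\end{cor}

\begin{proof}
Suppose that $f$ and $1-f$ have all their zeros and poles in
$S\cup\{\infty\}$. Then $\deg f\le N-1$ by the Riemann--Hurwitz formula. So
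the non-constant such $f$ give finitely many classes in $V_S$, all non-zero.
Choose a linear form $\chi$ on $V_S$ that vanishes on none of them.

View $\om_n(\xi)$ as an element of $V_S^{\ot n}$, and require that its
contraction with $\chi$ in each of the $n$ places be zero. These are at most
$nN^{n-1}$ linear conditions on $\xi$. By \eqref{asym} they have a non-zero
solution in $P_n(S)$. Its alphabet lies in $\ker\chi$.
\end{proof}

\subsection{Functional equations}

Extend $Li_m$ linearly to formal combinations of arguments.

\begin{defn}
A {\em functional equation} of $Li_m$ over $F$ is an element
$z\in\Q[F\setminus F_0]$ such that $Li_m(z)$ lies in the image of
$\caL_m(F_0)$. It is {\em trivial} if it lies in the subspace
$T_m\subset\Q[\bar F\setminus\bar\Q]$ spanned by the elements
$$[f]+(-1)^m[f^{-1}]\qquad\text{and}\qquad
[f^r]-r^{m-1}\sum_{\zeta^r=1}[\zeta f]\quad(r\ge1).$$
\end{defn}

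For $F=\Q(t)$, the real period map of \cite{CMRR} turns a functional
equation into an identity between single-valued polylogarithms. By
\eqref{omli}, the map $\om_m\circ Li_m$ kills $T_m$.

\begin{prop}\label{many}
Let $n\ge3$ and $F\supset\Q(t)$. Let $B\subset W_n(S)$ be the subspace of
elements whose images in $\caL_n(F)$ are combinations of classical
polylogarithms. Then the space of functional equations of $Li_{n-1}$ over
$F$, modulo the trivial ones, has dimension at least $\dim B-\dim W_{n-1}$.
\end{prop}

\begin{proof}
Choose a linear map $z:B\to\Q[F\setminus F_0]$ such that $\xi-Li_n(z(\xi))$
comes from $\caL_n(F_0)$ for every $\xi\in B$. Only finitely many arguments
occur in $z(B)$, and their classes in the $\Q$-vector space
$\bar F^\times/\bar\Q^\times$ are non-zero. Choose a linear form $\chi$ on
this space that vanishes on none of them.

Define $\partial_\chi:\caL_n(F)\to\caL_{n-1}(F)$ by taking the component of
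$\delta$ in $\caL_{n-1}\wg\caL_1$ and applying $\chi$ to the second factor.
This map kills the constants. Let $M_\chi[f]=\chi(f)[f]$. By \eqref{dli},
$$\partial_\chi\xi=Li_{n-1}\big(M_\chi z(\xi)\big)\qquad(\xi\in B).$$
On the other hand, Proposition~\ref{cob} shows that $\partial_\chi$ maps the
image of $W_n$ into the image of $W_{n-1}+\caL_{n-1}(\Q)$. Hence there is a
subspace $B'\subset B$, of codimension at most $\dim W_{n-1}$, such that
$M_\chi z(\xi)$ is a functional equation for every $\xi\in B'$.

It remains to show that this equation is trivial only when $\xi=0$. Let
$M'_\chi[f]=\chi(f)^{-1}[f]$ if $\chi(f)\ne0$, and let $M'_\chi[f]=0$
otherwise. We have $\chi(\zeta f^r)=r\chi(f)$ for every root of unity
$\zeta$ and every integer $r$. It follows that $M'_\chi$ sends each of the
displayed generators of $T_{n-1}$ to a multiple of the corresponding
generator of $T_n$. So if $M_\chi z(\xi)\in T_{n-1}$, then
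$$z(\xi)=M'_\chi M_\chi z(\xi)\in T_n.$$
This gives $\om_n(\xi)=0$, and so $\xi=0$ by Lemma~\ref{basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fe}]
Conjecture~\ref{depth} gives $B\supset P_n(S)$. Since
$\dim W_{n-1}=O(N^{n-1})$, it follows from \eqref{asym} that
$\dim B>\dim W_{n-1}$ for large $N$. Apply Proposition~\ref{many}.
\end{proof}

\subsection{A problem}

Suppose that $Li_{n-1}$ has only trivial functional equations over $\Q(t)$.
Then Proposition~\ref{many} gives $\dim B=O(N^{n-1})$, while $\dim P_n(S)$
has order $N^n$. In that case Conjecture~\ref{depth} would fail on almost
all of $W_n(S)$.

We cannot bound $\dim B$ unconditionally. A classical expression may use
arguments of any degree, with singularities outside $S$ that cancel in the
sum, and we have no control over such cancellations. For the same reason
Corollary~\ref{letters} is not a counterexample to the conjecture.

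\begin{prob}
Fix $n\ge5$ and let $S=\{1,\dots,N\}$. Does the subspace of $W_n(S)$
consisting of combinations of classical polylogarithms over $\Q(t)$ have
dimension $o(N^n)$?
\end{prob}

By Theorem~\ref{main}, a positive answer for a single $n$ would disprove the
depth conjecture. Example~\ref{ex} provides test cases in weight 5.

\end{document}
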